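# Ordered tight paths and Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright, Milans and Porter determined the Turán, transversal and packing numbers of the ordered $r$-uniform tight path on $s\le 2r-1$ vertices, when the number $n$ of host vertices is even. We give a short proof that works for every $n$. The transversal and packing numbers both equal the number of $r$-subsets of $\{1,\dots,n\}$ whose $s-r+1$ smallest elements have the same parity. This count satisfies Pascal's rule, and an optimal packing is built by the same rule, one vertex at a time.

## 1. Introduction

An *ordered hypergraph* is a hypergraph whose vertices are arranged from left to right, and copies of it must respect this order. For an ordered $r$-uniform hypergraph $H$, consider its copies in the complete ordered $r$-uniform hypergraph on $n$ vertices.

- The *packing number* $\nu(n,H)$ is the largest number of pairwise edge-disjoint copies.
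- The *transversal number* $\tau(n,H)$ is the smallest size of a set of edges that includes an edge of every copy.
- The *Turán number* $\operatorname{ex}(n,H)=\binom nr-\tau(n,H)$ is the largest size of a set of edges containing no copy.

The *tight path* $P=P^{(r)}_s$ has $s$ vertices, and its edges are the sets of $r$ consecutive vertices. The *loose path* $L=L^{(r)}_s$ keeps only the first and last edges of $P$. We write $[n]=\{1,\dots,n\}$, and take $\binom ab=0$ if $b<0$ or $b>a$.

### Previous results

For $r=2$ and $s=3$, Mantel's theorem gives $\operatorname{ex}(n,P)=\lfloor n^2/4\rfloor$; see [1, Section 3]. The general result is the main theorem of Bright, Milans and Porter [2, Theorems 1 and 2, Corollary 3].

For even $n$, they call a set of vertices *$m$-left-biased* if, for some $i\le n/2$, it contains exactly $m$ of the first $i$ vertices and none of the last $i$. Sorting such sets by the position $j$ of their $m$th vertex shows that the number of size $t$ is
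$$
h(n,t,m)=\sum_{j=1}^{n/2}\binom{j-1}{m-1}\binom{n-2j}{t-m}.
$$

**Theorem A** (Bright, Milans and Porter). *Let $n$ be even, let $r\le s\le 2r-1$, and put $m=s-r+1$. Then*
$$
\nu(n,P)=\nu(n,L)=\tau(n,P)=\tau(n,L)=2h(n,r,m)+h(n,r-1,m).
$$
*For fixed $r$ and $s$, this number is $2^{-(s-r)}\binom nr+O(n^{r-1})$. Hence*
$$
\operatorname{ex}(n,P)=\operatorname{ex}(n,L)=\binom nr-2h(n,r,m)-h(n,r-1,m)=\Bigl(1-\frac1{2^{s-r}}\Bigr)\binom nr+O(n^{r-1}).
$$

The proof in [2] is the only one I know of. It builds a transversal from three types of edges. To each of these edges it assigns a canonical partition of the vertex set into three intervals, and it extends the edge to a path by a translation depending on that partition. The main work is to show that these paths are edge-disjoint. From an arbitrary edge of a path, one recovers the central vertices of the path, then the partition, then the whole path, and finally, in three cases, the edge that generated it.

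### What is new

We prove the following form of the theorem, which also covers odd $n$.

**Theorem 1.** *Let $n\ge1$ and $0\le k<r$, and put $s=r+k$. Let $N(n,r)=N_k(n,r)$ be the number of $r$-subsets of $[n]$ whose $k+1$ smallest elements have the same parity. Then*
$$
\nu(n,P)=\nu(n,L)=\tau(n,P)=\tau(n,L)=N(n,r),
$$
*and hence $\operatorname{ex}(n,P)=\operatorname{ex}(n,L)=\binom nr-N(n,r)$.*

The new idea is to keep $k=s-r$ fixed and let the uniformity vary. Inserting a new vertex into the middle of an $(r-1)$-uniform path gives an $r$-uniform path, all of whose edges contain that vertex. This leads to an induction in which edge-disjointness is immediate: the new edges contain the new vertex and the old edges do not. It replaces the canonical partitions and the reconstruction argument.

Section 2 proves Theorem 1, and Section 3 evaluates $N(n,r)$ to obtain Theorem A. No outside results are used.

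## 2. Proof of Theorem 1

Since $L$ is a subhypergraph of $P$, both $\nu(n,L)$ and $\tau(n,P)$ are at least $\nu(n,P)$ and at most $\tau(n,L)$. So it suffices to show that
$$
\tau(n,L)\le N(n,r)\le \nu(n,P).
$$
If $k=0$, then $P=L$ is a single edge and all three numbers equal $\binom nr$. Fix $k\ge1$.

Number the $n$ vertices from the two ends inwards, so that from left to right they read
$$
1,\ 3,\ 5,\ \dots,\ 6,\ 4,\ 2 .
$$
The words *left*, *right* and *consecutive* refer to this arrangement, while *smaller* and *smallest* refer to the numbers. The arrangement of $[n]$ comes from that of $[n-1]$ by inserting $n$ between the odd numbers and the even numbers.

### The transversal

A copy of $L$ has edges $A\cup C$ and $C\cup B$, where $A,C,B$ appear from left to right, $|A|=|B|=k$, and $|C|=r-k\ge1$. Let $c$ be the smallest number in $C$.

If $c$ is odd, then every number to its left is odd and smaller than $c$. So the $k+1$ smallest elements of $A\cup C$ are those of $A\cup\{c\}$, and all are odd. Likewise, if $c$ is even, the $k+1$ smallest elements of $C\cup B$ are all even. Thus every copy of $L$ has an edge counted by $N(n,r)$, and $\tau(n,L)\le N(n,r)$.

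### Pascal's rule

Extend the definition of $N$ to $r=k$ by setting $N(n,k)=\binom{\lfloor n/2\rfloor}{k}$. Then
$$
N(n,r)=N(n-1,r)+N(n-1,r-1)\qquad(n\ge1,\ r>k). \tag{1}
$$
The first term counts the sets that avoid $n$, and the second counts those that contain $n$. Indeed, if $r>k+1$, deleting $n$ does not change the $k+1$ smallest elements. If $r=k+1$, the other $k$ elements are chosen from the $\lfloor (n-1)/2\rfloor$ smaller numbers with the same parity as $n$.

### The packing

For $r\ge k$, define an *$r$-path* to be a copy of $P^{(r)}_{r+k}$ whose $k$ leftmost vertices are odd and whose $k$ rightmost vertices are even. The following claim gives $\nu(n,P)\ge N(n,r)$.

**Claim.** *For all $n\ge0$ and $r\ge k$, there are $N(n,r)$ edge-disjoint $r$-paths on $[n]$.*

First let $r=k$, and put $q=\lfloor n/2\rfloor$. Take odd vertices $u_1,\dots,u_q$ and even vertices $v_1,\dots,v_q$, each listed from left to right. Every $k$-set $I=\{i_1<\dots<i_k\}\subseteq[q]$ gives a $k$-path
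$$
u_{i_1},\dots,u_{i_k},\ v_{i_1},\dots,v_{i_k}.
$$
The subscripts of any $k$ consecutive vertices of this path form the set $I$. So these $\binom qk$ paths are edge-disjoint.

For $r>k$ we use induction on $n$, starting from $N(0,r)=0$. On $[n-1]$, take a family of $N(n-1,r)$ edge-disjoint $r$-paths and a family of $N(n-1,r-1)$ edge-disjoint $(r-1)$-paths. Keep the first family, and insert the vertex $n$ into each path of the second.

As $n$ goes between the odd and even vertices, it has at least $k$ vertices of the path on each side. So the enlarged sequence of $r+k$ vertices defines an $r$-path, with at most $r-1$ vertices on each side of $n$. Each of its edges therefore consists of $n$ and an edge of the original $(r-1)$-path.

It follows that the enlarged paths are edge-disjoint from one another. They are also edge-disjoint from the first family, which avoids $n$. By (1), we have $N(n,r)$ paths in all. This proves the claim and Theorem 1. $\square$

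## 3. Evaluating the count

We now deduce the two formulas in Theorem A.

**The exact formula.** Put $m=k+1$. Sorting the sets by their $m$th smallest element $c$ gives, for every $n$,
$$
N(n,r)=\sum_{c=1}^{n}\binom{\lfloor (c-1)/2\rfloor}{m-1}\binom{n-c}{r-m}.
$$
For even $n$, the terms $c=2j-1$ and $c=2j$ add up to
$$
\binom{j-1}{m-1}\left[\binom{n-2j+1}{r-m}+\binom{n-2j}{r-m}\right]
=\binom{j-1}{m-1}\left[2\binom{n-2j}{r-m}+\binom{n-2j}{r-1-m}\right].
$$
Summing over $1\le j\le n/2$ gives $N(n,r)=2h(n,r,m)+h(n,r-1,m)$.

**The asymptotic formula.** Put $D(n,r)=N(n,r)-2^{-k}\binom nr$. This is zero if $k=0$. For $k\ge1$,
$$
D(n,k)=\binom{\lfloor n/2\rfloor}{k}-2^{-k}\binom nk=O(n^{k-1}).
$$
For $r>k$, the function $D$ satisfies recurrence (1) with $D(0,r)=0$, so $D(n,r)=\sum_{i=0}^{n-1}D(i,r-1)$. Induction on $r$ gives $D(n,r)=O(n^{r-1})$. This completes the proof of Theorem A. $\square$

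**Example.** Let $r=3$, $s=4$ and $n=5$, so the vertices read $1,3,5,4,2$. The transversal consists of $\{1,3,4\}$, $\{1,3,5\}$ and $\{2,4,5\}$. The induction keeps the $3$-path $1\,3\,4\,2$ and inserts $5$ into the $2$-paths $1\,3\,2$ and $1\,4\,2$. The result is the packing $1\,3\,4\,2$, $\ 1\,3\,5\,2$, $\ 1\,5\,4\,2$.

## 4. Credit

The plan of matching a transversal of $L$ with a packing of $P$ is due to Bright, Milans and Porter [2]. For even $n$, our transversal is theirs, with its three types of edges merged into one parity condition by the numbering. The starting packing for $r=k$ is the case $s=2r$ of their Proposition 4, reproved above. They use that packing for their fractional results, and it plays no part in their proof of Theorem A. Unrolling our induction gives paths of the same shape as theirs, with two matching end blocks around a central part. Splitting a family according to whether its members contain a given vertex is a standard device in extremal set theory.

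The contributions of this note are the induction across uniformities, the parity description of the answer, and the exact result for odd $n$.
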